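\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{framed}
\usepackage{tikz}
\usepackage[colorlinks,breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\vec}[1]{\boldsymbol{\mathbf{#1}}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\atomicsplittable}{\textsc{Nash-Atomic-Splittable}}
\newcommand{\symmetricnash}{\textsc{Symmetric-Nash}}

\tikzset{
  dot/.style={circle,fill,inner sep=1.3pt},
  shared/.style={-latex,very thick},
  rowlink/.style={-latex,blue,dashed},
  collink/.style={-latex,red}
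}

\title{Complexity of Equilibria in Atomic Splittable Congestion Games via Two Exact Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Klimm and Warode that computing a Nash equilibrium of an atomic splittable congestion game with player-specific affine costs is $\PPAD$-complete, even for two players on a planar graph. The proof consists of two exact reductions, one to and one from symmetric bimatrix games. For the membership in $\PPAD$, we turn the edges and the vertices of the network into pure strategies and add one strategy of cost zero. Every symmetric equilibrium of this game is, up to scaling, an equilibrium flow with its vertex potentials. For the $\PPAD$-hardness, we write the payoff matrix on a planar grid and cancel the effect of each player's own flow by a suitable choice of slopes. The equilibria of the two games are then in bijection. Neither reduction involves an approximation, a perturbation, or a non-degeneracy assumption. As a byproduct, the same two constructions prove the $\PPAD$-completeness of computing a multi-class Wardrop equilibrium.
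\end{abstract}

\section{Introduction}

Congestion games describe how selfish users share a road or communication network \cite{wardrop1952,orda1993}. There are $k$ commodities in a directed graph $G=(V,E)$, and commodity~$i$ has to send $d_i$ units of flow from $s_i$ to $t_i$. On an edge~$e$ that carries a total flow of $\bar x_e$, it pays $l_{e,i}(\bar x_e)$ per unit. In a \emph{Wardrop equilibrium}, every flow particle acts on its own and takes a cheapest path. In an \emph{atomic splittable congestion game}, every commodity is run by one player, such as the operator of a fleet, who minimizes the cost of the commodity as a whole.

If the costs are affine and the same for all players, the equilibria of the atomic splittable game minimize a convex potential \cite{cominetti2009}. Klimm and Warode~\cite{klimm2020} proved that for player-specific affine costs, finding an equilibrium is $\PPAD$-complete. Their membership proof follows the equilibria as the demands vary. It rests on a theory of block Laplacian matrices and has to resolve two kinds of degeneracy. Filos-Ratsikas, Hansen, H{\o}gh, and Hollender~\cite{filos2024} later derived the membership from a general construction that solves convex programs inside piecewise-linear fixed point circuits. The hardness proof in~\cite{klimm2020} simulates a win-lose game approximately, with one gadget of polynomial size for every entry of the payoff matrix.

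In this paper, we show that both halves of the theorem follow from elementary calculations once the problem is compared directly with symmetric bimatrix games.

\subsection{Our results and techniques}

We study the following search problem.

\begin{framed}
\noindent\atomicsplittable\\[4pt]
\begin{tabular}{@{}ll}
\textsc{Input:} & directed graph $G=(V,E)$, commodities $(s_i,t_i,d_i)_{i\in[k]}$ with $d_i\in\Q_{\geq0}$,\\
& costs $l_{e,i}(x)=a_{e,i}\,x+b_{e,i}$ with $a_{e,i}\in\Q_{>0}$ and $b_{e,i}\in\Q_{\geq0}$.\\
\textsc{Output:} & an exact Nash equilibrium $\vec x$.
\end{tabular}
\end{framed}

\begin{result}[cf.~Theorems~\ref{thm:membership} and~\ref{thm:hardness}]
\atomicsplittable\ is $\PPAD$-complete. It remains so for two players on a planar acyclic graph.
\end{result}

The only complexity result that we use is the $\PPAD$-completeness of bimatrix games. No result on congestion games is assumed.

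For the membership, we describe an equilibrium by flows and vertex potentials, and we read all these variables as probabilities in one symmetric game. The cost of an edge is its reduced marginal cost, the cost of a vertex is its surplus of flow, and one extra strategy has cost zero. The potentials cancel from the expected cost. This forces the extra strategy to be played, and dividing by its probability gives an equilibrium flow.

For the hardness, player~1 chooses among the rows of a grid and player~2 among its columns. The obstacle is that a player's marginal cost depends on their own flow, which has no counterpart in a bimatrix game. The reduction in~\cite{klimm2020} makes this dependence small. We cancel it. If player~1 sends $3y_r$ units along row~$r$, the best response of player~2 will be to send $7(1-y_r)$ units along column~$r$. On an edge shared by this row and this column, the marginal cost of player~1 is proportional to
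\[
2\cdot 3y_r+7(1-y_r)=7-y_r,
\]
which \emph{decreases} in $y_r$. With the right slope, this one edge compensates for the increase on all other edges of the row. The same device on the side of player~2 produces the response $7(1-y_r)$. An $n\times n$ game is thus simulated exactly by a network with $\mathcal O(n^2)$ edges, and all slopes are strictly positive from the start.

Both reductions carry over to Wardrop equilibria, where membership was first shown by Meunier and Pradeau~\cite{meunier2019} and hardness by Klimm and Warode~\cite{klimm2020}.

\begin{result}[cf.~Theorem~\ref{thm:wardrop}]
For class-specific affine costs, computing a Wardrop equilibrium is $\PPAD$-complete, even for two classes on a planar acyclic graph.
\end{result}

The further results of~\cite{klimm2020} on parametric computation and on the parity of the number of equilibria are not addressed here.

\subsection{Related work}

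Our hardness proof takes three ideas from Klimm and Warode~\cite{klimm2020}: the grid of rows and columns, the large offsets that keep each player in their own part of the graph, and edges that one player uses in parallel and the other in series. What we add is the exact cancellation. It reduces each off-diagonal gadget to a single edge and each diagonal gadget to constant size. It also removes the need for inapproximability results for win-lose games, and for a perturbation of the slopes that are zero in their construction.

Complementarity formulations of network equilibria are classical. Asmuth, Eaves, and Peterson~\cite{asmuth1979} applied Lemke's algorithm to affine networks, and Meunier and Pradeau~\cite{meunier2019} developed a variant of it for multi-class Wardrop equilibria. The observation that demand constraints may be relaxed to inequalities when costs are positive goes back to Aashtiani and Magnanti~\cite{aashtiani1981}. The idea of turning a linear complementarity problem (LCP) into a symmetric game by adding one row and one column is taken from Adler and Verma~\cite{adler2013}. Klimm and Warode mention the LCP approach, but leave open whether their LCP lies in a class for which Lemke's algorithm terminates. Section~\ref{sec:membership} gives a formulation that does. The machinery of Filos-Ratsikas et al.~\cite{filos2024} is heavier than our argument, but it also covers piecewise-linear costs and many other problems.

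For player-specific affine costs, equilibria can be found in polynomial time on parallel edges~\cite{harks2022} and, by a recent result of Harks~\cite{harks2026}, on polymatroids. For \emph{unsplittable} network congestion games, computing a pure equilibrium is $\mathsf{PLS}$-complete \cite{fabrikant2004,ackermann2008}, and computing a mixed equilibrium is $\mathsf{CLS}$-complete~\cite{anagnostides2026}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and assume that $t_i\neq s_i$ is reachable from $s_i$ for every player~$i$. For a vector $\vec x^i\in\R^E_{\geq0}$, let $\ex_v(\vec x^i)$ be the inflow minus the outflow at vertex~$v$. Put $d^i_v:=d_i$ if $v=t_i$ and $d^i_v:=0$ otherwise. The strategies of player~$i$ are the \emph{flows}, i.e., the vectors $\vec x^i\geq\vec 0$ with $\ex_v(\vec x^i)=d^i_v$ for all $v\neq s_i$. In a profile $\vec x=(\vec x^1,\dots,\vec x^k)$, edge~$e$ carries $\bar x_e:=\sum_i x^i_e$, and player~$i$ pays $C_i(\vec x):=\sum_{e}x^i_e\,l_{e,i}(\bar x_e)$. A \emph{best response} of player~$i$ is a flow that minimizes $C_i$ when the other flows are fixed. A \emph{Nash equilibrium} is a profile of mutual best responses.

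The \emph{marginal cost} of player~$i$ on edge~$e$ is
\[
\mu^i_e(\vec x):=\frac{\partial C_i(\vec x)}{\partial x^i_e}=a_{e,i}\,(\bar x_e+x^i_e)+b_{e,i}.
\]
It is non-negative, and it is positive whenever $x^i_e>0$. The \emph{length} of a path for player~$i$ is the sum of these values over its edges. We use the following standard optimality condition.

\begin{lemma}\label{lem:response}
Given the other flows, player~$i$ has at most one best response. A flow $\vec x^i$ is this best response if and only if it decomposes into flows on $s_i$-$t_i$-paths that are shortest with respect to $\mu^i(\vec x)$.
\end{lemma}

\begin{proof}
As all slopes are positive, $C_i$ is strictly convex in $\vec x^i$, which gives uniqueness. By convexity, $\vec x^i$ is optimal if and only if it minimizes $\tilde{\vec x}\mapsto\sum_e\mu^i_e(\vec x)\,\tilde x_e$ over all flows $\tilde{\vec x}$. Every flow decomposes into $s_i$-$t_i$-paths and cycles. Hence, the minimizers are the flows that decompose into shortest paths and cycles of length zero. Every cycle used by $\vec x^i$ has positive length.
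\end{proof}

Let $\Delta_n:=\{\vec y\in\R^n_{\geq0}:\sum_r y_r=1\}$. A vector $\vec y\in\Delta_n$ is a \emph{symmetric equilibrium} of a payoff matrix $\vec U\in\Q^{n\times n}$ if
\[
y_r>0\quad\Longrightarrow\quad(\vec U\vec y)_r=\max_{r'\in[n]}(\vec U\vec y)_{r'}\qquad\text{for all }r\in[n].
\]
Adding a constant to all entries of $\vec U$ does not affect this condition. We denote by \symmetricnash\ the problem of computing such a vector from $\vec U$.

\begin{theorem}[Papadimitriou~\cite{papadimitriou1994}; Chen, Deng, and Teng~\cite{chen2009}]\label{thm:bimatrix}
Computing an exact Nash equilibrium of a bimatrix game with rational payoffs is $\PPAD$-complete.
\end{theorem}

The symmetric form of this theorem is well known, see, e.g., \cite{adler2013,mclennan2010}. We recall the argument.

\begin{corollary}\label{cor:symmetric}
\symmetricnash\ is $\PPAD$-complete.
\end{corollary}

\begin{proof}
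Let $(\vec p,\vec y)$ be a Nash equilibrium of the bimatrix game $(\vec U,\vec I)$. If $y_r>0$, then $p_r$ is maximal and thus positive, so $(\vec U\vec y)_r$ is maximal. Hence, $\vec y$ is a symmetric equilibrium of $\vec U$. Conversely, let $(\vec A,\vec B)$ be a bimatrix game, without loss of generality with positive payoffs, and let $(\vec p,\vec q)$ be a symmetric equilibrium of $\bigl(\begin{smallmatrix}\vec 0&\vec A\\ \vec B^\top&\vec 0\end{smallmatrix}\bigr)$. If one of $\vec p,\vec q$ were zero, the strategies in its block would have positive payoff and those played would have payoff zero. So both are non-zero, and normalizing them gives a Nash equilibrium of $(\vec A,\vec B)$.
\end{proof}

\section{Membership in \texorpdfstring{$\PPAD$}{PPAD}}
\label{sec:membership}

We construct a symmetric game whose equilibria are scaled solutions to the optimality conditions of all players.

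\begin{theorem}\label{thm:membership}
\atomicsplittable\ is in $\PPAD$.
\end{theorem}

\begin{proof}
We reduce to \symmetricnash. Let $V_i$ be the set of vertices reachable from $s_i$, and let $E_i$ be the set of edges with tail in $V_i$. The symmetric game has the following pure strategies:
\begin{itemize}
\item $(e,i)$ for $i\in[k]$ and $e\in E_i$, whose probability we call $x^i_e$;
\item $(v,i)$ for $i\in[k]$ and $v\in V_i\setminus\{s_i\}$, whose probability we call $\pi^i_v$;
\item an extra strategy $0$, whose probability we call $\tau$.
\end{itemize}
We set $\pi^i_{s_i}:=0$ and $x^i_e:=0$ for $e\notin E_i$. Against the mixed strategy $\vec z=(\vec x,\vec\pi,\tau)$, the pure strategies have the costs
\begin{equation}\label{eq:costs}
\begin{aligned}
c_{e,i}(\vec z)&:=a_{e,i}\,(\bar x_e+x^i_e)+\tau\,b_{e,i}+\pi^i_v-\pi^i_w&&\text{for }e=(v,w),\\
c_{v,i}(\vec z)&:=\ex_v(\vec x^i)-\tau\,d^i_v,\\
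c_0(\vec z)&:=0.
\end{aligned}
\end{equation}
These are linear forms in $\vec z$, so their negatives are the rows of a payoff matrix of polynomial size. Let $\vec z$ be a symmetric equilibrium of this matrix, and let $\gamma$ be the least cost of a pure strategy against $\vec z$. Every strategy of positive probability has cost $\gamma$, and $\gamma\leq c_0(\vec z)=0$.

\begin{claim}\label{clm:tau}
$\tau>0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:tau}]
Suppose that $\tau=0$. We compute $\gamma$ as the expected cost of $\vec z$ against itself. The terms containing $\vec\pi$ cancel, because $\sum_{e=(v,w)\in E_i}x^i_e\,(\pi^i_w-\pi^i_v)=\sum_{v\in V_i}\pi^i_v\ex_v(\vec x^i)$. We are left with
\begin{equation}\label{eq:value}
\gamma=\sum_{i\in[k]}\sum_{e\in E_i}a_{e,i}\,x^i_e\,(\bar x_e+x^i_e).
\end{equation}
Since $\gamma\leq0$ and all slopes are positive, this gives $\vec x=\vec 0$ and $\gamma=0$. Now $c_{e,i}(\vec z)\geq\gamma$ reads $\pi^i_w\leq\pi^i_v$ for every edge $e=(v,w)\in E_i$. Every vertex of $V_i$ is reachable from $s_i$, where the potential is zero, so $\vec\pi=\vec 0$. Thus $\vec z=\vec 0$, which is not a mixed strategy.
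\end{proof}

By Claim~\ref{clm:tau}, the extra strategy is played, so $\gamma=0$. Hence, all costs in~\eqref{eq:costs} are non-negative, and they vanish for the strategies that are played. We divide $\vec z$ by $\tau$ and keep the names $\vec x$ and $\vec\pi$ for the rescaled vectors. For every player~$i$, we obtain
\begin{align}
\pi^i_w-\pi^i_v&\leq\mu^i_e(\vec x)&&\text{for }e=(v,w)\in E_i,&&\text{with equality if }x^i_e>0,\label{eq:edge}\\
\ex_v(\vec x^i)&\geq d^i_v&&\text{for }v\in V_i\setminus\{s_i\},&&\text{with equality if }\pi^i_v>0.\label{eq:vertex}
\end{align}

Suppose that \eqref{eq:vertex} is strict at a vertex $w$. Then some edge $e=(v,w)$ has $x^i_e>0$, and \eqref{eq:edge} gives $\pi^i_w=\pi^i_v+\mu^i_e(\vec x)>0$. This forces equality in~\eqref{eq:vertex}, a contradiction. As $\vec x^i$ vanishes on all edges incident to $V\setminus V_i$, it follows that $\vec x^i$ is a flow.

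By~\eqref{eq:edge}, the potential $\vec\pi^i$ strictly increases along the edges used by $\vec x^i$, so $\vec x^i$ contains no cycle. Summing~\eqref{eq:edge} along an $s_i$-$t_i$-path shows that its length is at least $\pi^i_{t_i}$, with equality if $\vec x^i$ uses all its edges. By Lemma~\ref{lem:response}, $\vec x$ is a Nash equilibrium. The theorem follows from Corollary~\ref{cor:symmetric}.
\end{proof}

\begin{remark}
Conditions~\eqref{eq:edge} and~\eqref{eq:vertex} form an LCP in $(\vec x,\vec\pi)$. Its matrix is copositive, as its quadratic form is the right-hand side of~\eqref{eq:value}. The proof of Claim~\ref{clm:tau} shows that the homogeneous LCP has only the zero solution. The matrix is therefore regular for every positive covering vector, and Lemke's algorithm with the usual resolution of degeneracy finds an equilibrium, see \cite[Section~2]{adler2013}.
\end{remark}

\section{\texorpdfstring{$\PPAD$}{PPAD}-hardness}
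\label{sec:hardness}

We now simulate an arbitrary symmetric game by two players in a network.

\begin{theorem}\label{thm:hardness}
Given $\vec U\in\Q^{n\times n}$, one can construct in polynomial time an instance of \atomicsplittable\ with two players on a planar acyclic graph with $\mathcal O(n^2)$ edges whose Nash equilibria are the images of the symmetric equilibria of $\vec U$ under an explicit injective affine map. In particular, \atomicsplittable\ is $\PPAD$-hard.
\end{theorem}

\begin{proof}
We may assume that all entries of $\vec U$ are positive. Let $u_r:=\sum_{c}U_{r,c}$ be the sum of row~$r$.

\medskip\noindent\emph{The graph.}
We start from the vertices $s_1,t_1,s_2,t_2,w_1,\dots,w_n$ and from pairwise disjoint \emph{shared edges} $e_{r,c}$ and $f_{r,j}$, where $r,c\in[n]$ and $j\in[7]$. In each of the following lists, consecutive items are joined into a directed path by new edges, which we call \emph{links}.
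\begin{itemize}
\item \emph{Row $r$} is the path
\[
s_1,\ e_{r,1},\dots,e_{r,r},\ f_{r,1},\dots,f_{r,7},\ e_{r,r+1},\dots,e_{r,n},\ t_1.
\]
It has $n+8$ links.
\item \emph{Column $c$} consists of a trunk and seven strands. The \emph{trunk} is the union of the two paths
\[
s_2,\ e_{1,c},\dots,e_{c,c}\qquad\text{and}\qquad w_c,\ e_{c+1,c},\dots,e_{n,c},\ t_2,
\]
and has $n+1$ links. \emph{Strand $j$} leads from the head of $e_{c,c}$ through $f_{c,j}$ to $w_c$, and has two links.
\end{itemize}
Let $F_1$ be the set of edges of the rows and $F_2$ the set of edges of the columns. The $s_1$-$t_1$-paths within $F_1$ are the $n$ rows. The $s_2$-$t_2$-paths within $F_2$ are the $7n$ paths $Q_{c,j}$ formed by the trunk and strand~$j$ of column~$c$.

Figure~\ref{fig:reduction} shows a planar drawing.\footnote{The first link of strand~1 is parallel to a link of the row. If a simple graph is desired, it can be subdivided into two edges with half the cost each.} The graph is acyclic, since a topological order is given by $s_1,s_2$, the inner vertices of row~$1$, $w_1$, the inner vertices of row~$2$, $w_2$, and so on, ending with $t_1,t_2$.

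\begin{figure}[t]
\centering
\footnotesize
\begin{tikzpicture}[scale=0.9]
\foreach \r in {1,2,3} {
  \foreach \c in {1,2,3} {
    \ifnum\r=\c
      \node[draw,fill=black!15,minimum size=5.5mm] (g\r\c) at (1.3*\c,-1.3*\r) {};
    \else
      \node[draw,minimum size=5.5mm] (g\r\c) at (1.3*\c,-1.3*\r) {};
    \fi
  }
}
\node[dot,label=left:$s_1$] (s1) at (-0.3,-2.6) {};
\node[dot,label=right:$t_1$] (t1) at (5.5,-2.6) {};
\node[dot,label=above:$s_2$] (s2) at (2.6,-0.1) {};
\node[dot,label=below:$t_2$] (t2) at (2.6,-5.1) {};
\foreach \r in {1,2,3} {
  \draw[rowlink] (s1) -- (g\r1.west);
  \draw[rowlink] (g\r1) -- (g\r2);
  \draw[rowlink] (g\r2) -- (g\r3);
  \draw[rowlink] (g\r3.east) -- (t1);
  \draw[collink] (s2) -- (g1\r.north);
  \draw[collink] (g1\r) -- (g2\r);
  \draw[collink] (g2\r) -- (g3\r);
  \draw[collink] (g3\r.south) -- (t2);
}
\node at (-0.5,0) {(a)};
\begin{scope}[shift={(9.8,-2.6)}]
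\node[dot] (p) at (0,0) {};
\node[dot] (q) at (1.4,0) {};
\draw[shared] (p) -- node[above] {$e_{r,c}$} (q);
\draw[rowlink] (-1.2,0) -- (p);
\draw[rowlink] (q) -- (2.6,0);
\draw[collink] (0,1.4) -- (p);
\draw[collink] (q) -- (1.4,-1.4);
\node at (-1.2,2.6) {(b)};
\end{scope}
\end{tikzpicture}

\medskip
\begin{tikzpicture}[scale=0.9]
\node[dot] (p0) at (0,0) {};
\node[dot] (q0) at (1,0) {};
\node[dot,label=below right:$w_c$] (w) at (7.2,-1.9) {};
\draw[shared] (p0) -- node[below] {$e_{c,c}$} (q0);
\draw[rowlink] (-1,0) -- (p0);
\draw[collink] (0,2.2) -- (p0);
\foreach \j in {1,...,7} {
  \pgfmathtruncatemacro{\prev}{\j-1}
  \pgfmathtruncatemacro{\ang}{29+3*\j}
  \node[dot] (p\j) at (0.4+1.5*\j,0) {};
  \node[dot] (q\j) at (1.2+1.5*\j,0) {};
  \draw[shared] (p\j) -- (q\j);
  \draw[rowlink] (q\prev) -- (p\j);
  \draw[collink] (q0) to[bend left=\ang] (p\j);
  \draw[collink] (q\j) -- (w);
}
\node[below] at (2.3,0) {$f_{c,1}$};
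\node[above] at (11.4,0) {$f_{c,7}$};
\draw[rowlink] (q7) -- (12.7,0);
\draw[collink] (w) -- (7.2,-2.7);
\node at (-1,2.2) {(c)};
\end{tikzpicture}
\caption{(a) The grid for $n=3$. (b) The cell in row $r$ and column $c\neq r$. (c) The $c$-th diagonal cell. Shared edges are thick, row links are dashed and blue, and column links are thin and red.}
\label{fig:reduction}
\end{figure}

\medskip\noindent\emph{The demands and costs.}
The demands are $d_1:=3$ and $d_2:=7(n-1)$. Let
\begin{equation}\label{eq:parameters}
g:=28n+18,\qquad h_r:=6n+83+6u_r,\qquad B:=7\max_{r\in[n]}\,(u_r+h_r).
\end{equation}
The values of $g$ and $h_r$ are chosen to make one term vanish in each of Claims~\ref{clm:columns} and~\ref{clm:rows}.
\begin{itemize}
\item Player~1 has slope $U_{r,c}$ on $e_{r,c}$ for $r\neq c$, slope $U_{r,r}+h_r$ on $e_{r,r}$, and offset $B-7(u_r+h_r)$ on the first link of row~$r$.
\item Player~2 has slope $g$ on the edges $f_{c,j}$.
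\item On the edges outside $F_i$, player~$i$ has offset $H_i:=\sum_{e\in F_i}(14n\,a_{e,i}+b_{e,i})$.
\end{itemize}
All other slopes are $1$ and all other offsets are $0$. So all slopes are positive, all offsets are non-negative, and the instance can be computed in polynomial time.

\begin{claim}\label{clm:confined}
In every profile, all shortest $s_i$-$t_i$-paths of player~$i$ lie within $F_i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:confined}]
As the graph is acyclic, $\bar x_e+x^i_e\leq2(d_1+d_2)<14n$ on every edge. Thus, the paths within $F_i$ have length less than $H_i$, and all other paths have length at least $H_i$.
\end{proof}

For $\vec y\in\Delta_n$, we define a profile $\vec x(\vec y)$ as follows:
\[
\text{player~1 sends $3y_r$ along each row $r$,}\qquad\text{player~2 sends $1-y_c$ along each path $Q_{c,j}$.}
\]
These flows meet the demands, and the trunk of column~$c$ carries $7(1-y_c)$ units of player~2. The map $\vec y\mapsto\vec x(\vec y)$ is affine and injective. We now compute the path lengths in this profile, using that $\bar x_e+x^1_e=2x^1_e+x^2_e$ and $\bar x_e+x^2_e=2x^2_e+x^1_e$.

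\begin{claim}\label{clm:columns}
In $\vec x(\vec y)$, every path $Q_{c,j}$ has length $3+3g$ for player~2.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:columns}]
Let $z:=1-y_c$. The value of $2x^2_e+x^1_e$ is $14z$ on a link of the trunk, $14z+3y_r$ on $e_{r,c}$, $2z$ on a link of the strand, and $2z+3y_c=3-z$ on $f_{c,j}$. Since $\sum_r y_r=1$, the length is
\[
14(n+1)z+(14nz+3)+4z+g\,(3-z)=3+3g+(28n+18-g)\,z.
\]
The last term vanishes by~\eqref{eq:parameters}.
\end{proof}

\begin{claim}\label{clm:rows}
In $\vec x(\vec y)$, row $r$ has length $B+7-7(\vec U\vec y)_r$ for player~1.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:rows}]
The value of $2x^1_e+x^2_e$ is $6y_r$ on a link of the row, $1+5y_r$ on $f_{r,j}$, and $6y_r+7-7y_c$ on $e_{r,c}$. On $e_{r,r}$, the latter equals $7-y_r$. Including the offset, the length is
\begin{multline*}
6(n+8)y_r+7(1+5y_r)+\sum_{c\in[n]}U_{r,c}\,(6y_r+7-7y_c)+h_r\,(7-y_r)+B-7(u_r+h_r)\\
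=B+7-7(\vec U\vec y)_r+(6n+83+6u_r-h_r)\,y_r.
\end{multline*}
Again, the last term vanishes by~\eqref{eq:parameters}.
\end{proof}

We combine the claims with Lemma~\ref{lem:response}. By Claims~\ref{clm:confined} and~\ref{clm:columns}, for every $\vec y\in\Delta_n$ the flow $\vec x^2(\vec y)$ is the unique best response to $\vec x^1(\vec y)$. By Claims~\ref{clm:confined} and~\ref{clm:rows}, the flow $\vec x^1(\vec y)$ is a best response to $\vec x^2(\vec y)$ if and only if every $r$ with $y_r>0$ maximizes $(\vec U\vec y)_r$. Hence, $\vec x(\vec y)$ is a Nash equilibrium if and only if $\vec y$ is a symmetric equilibrium of $\vec U$.

Finally, let $\vec x$ be any Nash equilibrium. By Claim~\ref{clm:confined}, player~1 only uses rows, so $\vec x^1=\vec x^1(\vec y)$, where $y_r$ is one third of the flow on the first link of row~$r$. As the best response of player~2 is unique, $\vec x=\vec x(\vec y)$. We can thus read off a symmetric equilibrium of $\vec U$ from $\vec x$, and Corollary~\ref{cor:symmetric} gives the hardness.
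\end{proof}

We close with the non-atomic model. A profile $\vec x$ is a \emph{multi-class Wardrop equilibrium} if every flow $\vec x^i$ decomposes into $s_i$-$t_i$-paths that are shortest with respect to the lengths $l_{e,i}(\bar x_e)$. The input is the same as for \atomicsplittable.

\begin{theorem}\label{thm:wardrop}
For class-specific affine costs, computing a Wardrop equilibrium is $\PPAD$-complete, even for two classes on a planar acyclic graph.
\end{theorem}

\begin{proof}
Replace $C_i(\vec x)$ by $C_i(\vec x)-\frac12\sum_e a_{e,i}(x^i_e)^2$. This function is still strictly convex in $\vec x^i$, and its partial derivatives are the values $l_{e,i}(\bar x_e)$. Lemma~\ref{lem:response} therefore holds with these lengths, and the Wardrop equilibria are the profiles of mutual best responses.

The proof of Theorem~\ref{thm:membership} remains valid when $\bar x_e+x^i_e$ is replaced by $\bar x_e$ in~\eqref{eq:costs} and~\eqref{eq:value}. For the hardness, we use the construction from Theorem~\ref{thm:hardness} with
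\[
g:=\tfrac12(14n+9)\qquad\text{and}\qquad h_r:=\tfrac14(3n+38+3u_r),
\]
and with $B$, $H_1$, and $H_2$ defined from these values as before. Claim~\ref{clm:confined} is unaffected. With $z=1-y_c$, the length of $Q_{c,j}$ in $\vec x(\vec y)$ is now
\[
7(n+1)z+(7nz+3)+2z+g\,(3-2z)=3+3g,
\]
and the length of row~$r$ is
\begin{multline*}
3(n+8)y_r+7(1+2y_r)+\sum_{c\in[n]}U_{r,c}\,(3y_r+7-7y_c)+h_r\,(7-4y_r)+B-7(u_r+h_r)\\
=B+7-7(\vec U\vec y)_r.
\end{multline*}
So Claims~\ref{clm:columns} and~\ref{clm:rows} hold as stated, and the rest of the proof is the same.
\end{proof}

\end{document}
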